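\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionM}{Assumption M}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hd}{{\mathbb{H}^d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lu}{\lambda_{\mathrm u}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\ltwo}{\lambda_{2\to2}}
\newcommand{\nm}[1]{\lVert #1\rVert}
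\newcommand{\lb}{{\bar\ell}}
\newcommand{\Wt}{\mathsf W}
\newcommand{\eps}{\varepsilon}

\title{The uniqueness threshold of stretched-out hyperbolic\\ random connection models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the uniqueness threshold $\lu$ of random connection models (RCMs) on $\Hd$, for every $d\ge2$. If the adjacency function is non-increasing and is not dominated by edges shorter than the curvature scale, then $\lu$ is within a dimensional constant factor of $\max_{1\le p\le2}\nm{\varPhi}_{p\to p}^{-p/2}$, where $\varPhi$ is the adjacency operator. For stretched-out families we find a necessary and sufficient condition for $\lu\sim1/\nm{\varPhi}_{2\to2}$. This formula holds for the heat kernel RCM, and its analogue holds for spread-out bond percolation on cocompact lattices. For the Boolean disc RCM with range $L$ it is wrong by a factor of order $L$.
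\end{abstract}

\section{Introduction}

Percolation in negative curvature can have two phase transitions. Infinite clusters appear at the first, and they merge into a single cluster at the second. When edges are long, the first transition is well understood: it occurs when the expected degree is close to $1$. Penrose proved this in Euclidean space \cite{Pen}. Dickson \cite{D25} proved it for stretched-out random connection models (RCMs) on hyperbolic space $\Hd$, in the form $\lc\sim1/\nm{\varPhi}_{1\to1}$, and computed correction terms. Here $\varPhi$ is convolution by the adjacency function.

Much less is known about the location of the second transition. The general tool is the spectral bound
\begin{equation}\label{eq:spectral}
\frac1{\nm{\varPhi}_{2\to2}}\le\ltwo\le\lu ,
\end{equation}
where $\ltwo$ is the threshold for $L^2$ boundedness of the two-point operator. It goes back to Benjamini and Schramm \cite{BS} and Hutchcroft \cite{Hut} on graphs, and is proven for RCMs in \cite{D24}.

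In this paper we determine when \eqref{eq:spectral} is asymptotically sharp, and what replaces it when it is not. The general answer involves all the $L^p$ norms of the adjacency operator:
\begin{equation}\label{eq:formula}
\lu\asymp\max_{1\le p\le2}\nm{\varPhi}_{p\to p}^{-p/2}.
\end{equation}
The constants depend only on the dimension, and no limit is taken.

\paragraph{Notation.} We put $n=d-1$ and $\rho=n/2$, and $\omega$ is the volume of the unit ball of $\R^n$. Constants $c,C$ are positive, may change between lines, and depend only on $d$ unless we say otherwise. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. Also $a\vee b=\max\{a,b\}$, $\log_+a=0\vee\log a$, and $|m|$ is the total mass of a measure $m$.

\section{The Model and the Results}
\subsection{The Model}

\paragraph{Hyperbolic space.} Let $d\ge2$. We use the half-space model with a logarithmic vertical coordinate. A point is $x=(u_x,h_x)\in\R^n\times\R$, and we call $h_x$ its \emph{height}. The origin is $o=(0,0)$, the volume measure is $\mu(\dd x)=\e^{-nh}\dd u\,\dd h$, and
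\begin{equation}\label{eq:dist}
2\cosh\dist(x,y)=2\cosh(h_x-h_y)+\e^{g(x,y)},\qquad g(x,y):=2\log|u_x-u_y|-h_x-h_y .
\end{equation}
In particular,
\begin{equation}\label{eq:range}
\dist(x,y)\le R\quad\Longrightarrow\quad|h_x-h_y|\le R\ \text{ and }\ |u_x-u_y|\le\e^{(R+h_x+h_y)/2}.
\end{equation}
The \emph{affine maps} $(u,h)\mapsto(\e^au+b,h+a)$ are isometries. They act transitively, and they preserve $g$ and height differences. Balls are denoted by $B_R(x)$.

\paragraph{Random connection model.} Let $\lambda>0$ and let $\psi\colon\Hd\times\Hd\to[0,1]$ be symmetric and measurable. The RCM $(\lambda,\psi)$ is the random graph $\xi$ whose vertices form a Poisson process of intensity $\lambda\mu$, with each pair $x,y$ joined independently with probability $\psi(x,y)$. Adding vertices at $x$ and $y$, with independent edges, gives $\xi^{x,y}$. The two-point function $\tau(x,y)$ is the probability that $x$ and $y$ are connected in $\xi^{x,y}$.

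Our results concern kernels $\varphi(x,y)=\varphi(\dist(x,y))$ given by an \emph{adjacency function} $\varphi$. We write $\varPhi$ and $\mathcal T$ for the integral operators with kernels $\varphi$ and $\tau$, and $\nm{\cdot}_{p\to p}$ for the operator norm on $L^p(\mu)$. We abbreviate $I_R(r)=\Id\{r<R\}$.

\paragraph{Critical intensities.} The threshold for the existence of an infinite cluster is $\lc$, and
\[
\lu:=\inf\{\lambda\colon\text{a.s. there is exactly one infinite cluster}\},\qquad
\ltwo:=\inf\{\lambda\colon\nm{\mathcal T}_{2\to2}=\infty\}.
\]
For a family $\{\varphi_L\}_{L>0}$ we write $\varPhi_L$, $\lu(L)$, and so on.

\subsection{Results}

We begin with three specific models. The \emph{Boolean disc RCM} has $\varphi_L=I_L$.

\begin{theorem}\label{thm:boolean}
For the Boolean disc RCM, $L\mapsto\sinh^{d-1}(L/2)\,\lu(L)$ is non-increasing. There is $c_d\in(0,\infty)$ such that, as $L\to\infty$,
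\[
\lu(L)\sim c_d\,\e^{-(d-1)L/2},\qquad
\ltwo(L)\sim\frac{2}{\nm{\varPhi_L}_{2\to2}}\sim\frac{\e^{-(d-1)L/2}}{\omega L}.
\]
\end{theorem}

Since $\lc(L)\asymp\e^{-(d-1)L}$ for large $L$ \cite{Tyk,D25}, the three thresholds have three different orders of magnitude.

Let $\mathsf K_L$ be the kernel of $\e^{L\Delta/2}$ on $\Hd$. The \emph{heat kernel RCM} has $\varphi_L=\mathcal A_L\mathsf K_L$, where $\mathcal A_L>0$ is any amplitude for which $\varphi_L\le1$.

\begin{theorem}\label{thm:heat}
For the heat kernel RCM, as $L\to\infty$,
\[
\lu(L)\sim\ltwo(L)\sim\frac1{\nm{\varPhi_L}_{2\to2}}=\frac{\e^{(d-1)^2L/8}}{\mathcal A_L}.
\]
\end{theorem}

The method also reaches Cayley graphs. Let $\Gamma$ be a torsion-free cocompact lattice of orientation-preserving isometries of $\Hd$, with covolume $V$. Let $\mathcal G_L$ be the graph on $\Gamma o$ that joins distinct points at distance less than $L$. For large $L$ it is a Cayley graph of $\Gamma$. Write $\mathsf A_L$ for its adjacency matrix.

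\begin{theorem}\label{thm:lattice}
For Bernoulli bond percolation on $\mathcal G_L$, as $L\to\infty$,
\[
p_{\mathrm u}(\mathcal G_L)\sim\frac1{\nm{\mathsf A_L}_{2\to2}}\sim\frac{V}{2\omega L}\,\e^{-(d-1)L/2}.
\]
\end{theorem}

We now turn to general adjacency functions.

\begin{assumptionM}
The function $\varphi\colon[0,\infty)\to[0,1]$ is non-increasing, and $0<\int\varphi(o,x)\mu(\dd x)<\infty$.
\end{assumptionM}

Let $\varPhi^{<R}$ be the operator with kernel $\varphi I_R$, and define
\[
\sigma(R):=\frac{\nm{\varPhi^{<R}}_{2\to2}}{\nm{\varPhi}_{2\to2}},\qquad
\Lambda:=\max_{1\le p\le2}\nm{\varPhi}_{p\to p}^{-p/2}.
\]
All of these norms are explicit integrals of $\varphi$; see \eqref{eq:herz}. The number $\sigma(R)$ is the share of the $L^2\to L^2$ norm carried by edges shorter than $R$.

\begin{theorem}\label{thm:order}
There are $c,C\in(0,\infty)$, depending only on $d$, such that every $\varphi$ satisfying Assumption M and $\sigma(1)\le\frac12$ has
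\[
c\Lambda\le\lu\le C\Lambda .
\]
The lower bound does not need the condition on $\sigma(1)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose that each $\varphi_L$ satisfies Assumption M, and that $\sigma_L(R)\to0$ as $L\to\infty$ for every fixed $R$. Then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\lu(L)\nm{\varPhi_L}_{2\to2}\to1$;
\item $\ltwo(L)\nm{\varPhi_L}_{2\to2}\to1$;
\item $\sigma_L\big(A\log_+\nm{\varPhi_L}_{2\to2}\big)\to0$ for every fixed $A$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis $\sigma_L(R)\to0$ is the $L^2$ counterpart of the stretched-out assumption of \cite{D25}. Condition (c) has a geometric meaning. At a small intensity $\lambda=1/\nm{\varPhi_L}_{2\to2}$, the distance from a point to the nearest vertex has order $\log\nm{\varPhi_L}_{2\to2}$. So \eqref{eq:spectral} is sharp exactly when the edges that carry the norm are much longer than this distance.
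\end{remark}

\begin{remark}
The functions $\varphi_L=q_LI_L$, with $0<q_L\le1$, show the crossover between the two behaviours. Theorem~\ref{thm:order} and \eqref{eq:Ibounds} give $\lu\nm{\varPhi_L}_{2\to2}\asymp1\vee(L/\log(\e/q_L))$ for large $L$. By Theorem~\ref{thm:sharp}, this product tends to $1$ if and only if $q_L\le\e^{-\rho L+o(L)}$.
\end{remark}

\subsection{Background and Discussion}

Most work on the uniqueness threshold aims to separate it from the percolation threshold. Pak and Smirnova-Nagnibeda \cite{PSN} did this for suitable generating sets of non-amenable groups, Tykesson \cite{Tyk} for Boolean models on $\mathbb H^2$ and large-radius Boolean models on $\Hd$, and Dickson \cite{D24} for stretched-out RCMs. Hutchcroft \cite{Hut} proved $p_{\mathrm c}<p_{2\to2}$ on non-amenable hyperbolic quasi-transitive graphs, and the preprint \cite{OAI} removes the hyperbolicity assumption. These results do not locate the uniqueness threshold. To our knowledge its leading-order asymptotics were not known for any of the three models above, in any dimension.

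Hutchcroft \cite[Section~6.2]{Hut} asks when $p_{\mathrm u}=p_{2\to2}$, and suggests that for lattices in $\Hd$ with $d$ large the uniqueness transition resembles the recurrence transition of branching random walk. Theorem~\ref{thm:lattice} shows that in the spread-out limit these two transitions have asymptotically the same location in every dimension. Dickson \cite[Section~2.3]{D25} proposes extending the lace expansion to $\ltwo$, noting that this bounds $\lu$ from below. Theorem~\ref{thm:boolean} shows that for the Boolean disc RCM $\ltwo$ is not a small perturbation of $1/\nm{\varPhi}_{2\to2}$, and does not have the order of $\lu$.

Some results on orders of magnitude precede ours. Broman and Tykesson \cite{BT} study both thresholds for long sticks in $\mathbb H^2$. The threshold for vacant lines found in \cite{BJST} gives $\lu\ge1/(2\sinh(L/2))$ for Boolean discs in $\mathbb H^2$, and the same scale of intensity is critical for finite hyperbolic random graphs with $\alpha=1$ \cite{BFM}. The closest work is that of Irlbeck and M\"uller \cite{IM}, who bound the uniqueness threshold of hyperbolic Voronoi percolation away from zero. They control the height of a cluster in an auxiliary model with independent edges, using the shortcut-free paths and tree decomposition of Gracar, L\"uchtrath and M\"orters \cite{GLM}. We regard the positivity of $c_d$ as essentially contained in their work. Section~\ref{sec:lower} follows the same strategy, and adds a weighted norm that handles arbitrary $\varphi$ and produces $\Lambda$. The main work of this paper is in the upper bounds.

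We do not identify $c_d$ or any correction terms. The condition $\sigma(1)\le\frac12$ leaves out adjacency functions concentrated below the curvature scale, where the problem is essentially Euclidean.

\subsection{Outline of the Paper and the Argument}

Section~\ref{sec:prelim} reduces uniqueness to long-range order, and long-range order to a local connection estimate. It also introduces a vertical shift of $\Hd$ that trades edge length for intensity. Section~\ref{sec:lower} proves $\lu\ge c\Lambda$.

For the upper bounds we connect nearby vertices by long paths that descend far below them and then return. In Section~\ref{sec:loops} we show that if the vertices of these paths keep well apart, then a first moment estimate is enough to guarantee that one exists. This reduces the problem to a one-dimensional question about sequences of heights, which we call loops.

Section~\ref{sec:sharp} builds loops from random walk bridges, losing almost nothing per step, and proves Theorem~\ref{thm:sharp}. Section~\ref{sec:general} builds loops in which chains of short edges are linked by rare long edges. This second mechanism is responsible for the exponents $p<2$ in \eqref{eq:formula}. Section~\ref{sec:models} treats the three specific models, and Appendix~\ref{app} proves two preliminary lemmas.

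\section{Preliminaries}\label{sec:prelim}

From now on all adjacency functions satisfy Assumption M. Changing countably many values, we take them to be right-continuous.

\paragraph{Mecke's formula.} By \cite[Chapter~4]{LP}, the expected number of self-avoiding paths $x=x_0,x_1,\dots,x_k=y$ in $\xi^{x,y}$ with $(x_1,\dots,x_{k-1})\in E$ is
\[
\lambda^{k-1}\int_E\prod_{i=1}^k\psi(x_{i-1},x_i)\,\mu(\dd x_1)\cdots\mu(\dd x_{k-1}).
\]
If each path is weighted by a function of the graph, then the integrand is multiplied by the mean of that function after the path has been inserted. We also use the FKG inequality for RCMs with added vertices. It follows from Harris' inequality for the edges and \cite[Theorem~20.4]{LP} for the vertices.

\paragraph{Operators.} For a kernel $f\ge0$ depending only on distance, with operator $F$, Herz's formula \cite{Herz} states that
\begin{equation}\label{eq:herz}
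\nm F_{p\to p}=\widehat f(s):=\int f(o,x)\e^{(\rho+s)h_x}\mu(\dd x),\qquad p=\frac{2\rho}{\rho+s},\quad 0\le s\le\rho .
\end{equation}
Thus $\Lambda=\max_{0\le s\le\rho}\widehat\varphi(s)^{-\rho/(\rho+s)}$. The transform turns convolutions into products. By \eqref{eq:dist}, $\widehat f$ is the Laplace transform of an even function, so it is non-decreasing on $[0,\rho]$. For example,
\[
\widehat I_R(s)=\omega\int_{-R}^R(2\cosh R-2\cosh t)^\rho\e^{st}\dd t .
\]
It follows that, for $R\ge1$ and $0\le s\le\rho$,
\begin{equation}\label{eq:Ibounds}
\widehat I_R(s)\asymp\e^{(\rho+s)R}\min\{R,1/s\},\qquad\widehat I_R(0)\le2\omega R\e^{\rho R},
\end{equation}
and that $\widehat I_R(0)\sim2\omega R\e^{\rho R}$ as $R\to\infty$.

Write $\varphi=\int I_R\,\pi(\dd R)$, where $\pi$ is a measure on $(0,\infty)$ with $|\pi|\le1$. Then $\nu(\dd R):=\widehat I_R(0)\pi(\dd R)/\widehat\varphi(0)$ is a probability measure. Since $I_RI_{R'}=I_{\min\{R,R'\}}$, for $R\ge1$ we have
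\begin{equation}\label{eq:nusigma}
\nu((0,R])\le\sigma(R)\le\nu((0,2R])+C\e^{-\rho R}.
\end{equation}
Let $\Qb$ be the law of the walk $o=x_0,x_1,\dots$ with transitions $\varphi(x,y)\e^{\rho(h_y-h_x)}\mu(\dd y)/\widehat\varphi(0)$. A step of this walk chooses $R$ with law $\nu$, then a height increment $t$ with density proportional to $(2\cosh R-2\cosh t)^\rho$ on $(-R,R)$, and then a point at the new height within distance $R$. The pairs $(R,t)$ for different steps are independent. Given $R\ge1$, the density of $t$ is at most $C/R$, and is at least $c/R$ on $|t|\le R-1$.

\paragraph{Long-range order.} An RCM has \emph{long-range order} if, for some $r$, the probability that a cluster meets both $B_r(x)$ and $B_r(y)$ is bounded below uniformly in $x,y$. This property is preserved when the intensity or the kernel is increased. The next lemma is a continuum version of results from \cite{LS,HP}, and is proven in Appendix~\ref{app}.

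\begin{lemma}\label{lem:LRO}
We have $\lu=\inf\{\lambda\colon(\lambda,\varphi)\text{ has long-range order}\}$.
\end{lemma}

For $D\ge0$ define the \emph{lift} $S_D(u,h)=(u,h+D/2)$. It is not an isometry. It preserves height differences and lowers $g$ by $D$.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $0<q\le1$ and $(q\lambda,\psi)$ has long-range order, then so does $(\lambda,q\psi)$.
\item If $(\lambda\e^{\rho D},\psi)$ has long-range order, then so does $(\lambda,\psi(S_D\cdot,S_D\cdot))$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any countable graph, two vertex sets are at least as likely to be connected under bond percolation with parameter $q$ as under site percolation with parameter $q$ \cite{Ham}. Applying this to the graph $(\lambda,\psi)$, as in \cite{FBCMB}, gives (i). For (ii), $S_D$ maps a Poisson process of intensity $\lambda\mu$ to one of intensity $\lambda\e^{\rho D}\mu$, and moves each point a distance $D/2$.
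\end{proof}

The following Peierls estimate is also proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:peierls}
There is a constant $C_0$ with the following property. Let $M\ge2$. For each $z\in\Hd$ let $E_z$ be an event determined by the restriction of an RCM to $B_M(z)$, with $\Pb(E_z)\ge1-\e^{-C_0M}$. Then for any $x,y$, with probability at least $\frac12$, there is a sequence $x,z_0,\dots,z_k,y$ with consecutive distances at most $2$ such that every $E_{z_i}$ occurs.
\end{lemma}

Call $z$ \emph{$(r,M)$-good} if $B_r(z)$ contains a vertex and all the vertices in $B_{r+2}(z)$ are connected to each other inside $B_M(z)$. By Lemma~\ref{lem:peierls}, there is long-range order whenever each $z$ is $(r,M)$-good with probability at least $1-\e^{-C_0M}$.

\begin{lemma}\label{lem:booleanupper}
For the Boolean disc RCM, $\sinh^n(L/2)\lu(L)$ is non-increasing in $L$, and $\lu(L)\le C\e^{-\rho L}$ for $L\ge1$.
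\end{lemma}

\begin{proof}
Subtracting $2$ from both sides of \eqref{eq:dist} shows that
\[
\sinh^2\big(\tfrac12\dist(x,y)\big)\le\e^D\sinh^2\big(\tfrac12\dist(S_Dx,S_Dy)\big).
\]
Given $L'<L$, take $\e^{D/2}=\sinh(L/2)/\sinh(L'/2)$. Then $I_{L'}(S_Dx,S_Dy)\le I_L(x,y)$, so Lemmas~\ref{lem:LRO} and \ref{lem:compare} give $\lu(L)\le\e^{-\rho D}\lu(L')$. This is the monotonicity. For fixed $L$, a point $z$ is $(2,5)$-good if every cell of a fine enough finite partition of $B_5(z)$ contains a vertex. This has probability tending to $1$ as $\lambda\to\infty$, so $\lu(L)<\infty$. Taking $L'=1$ gives the bound.
\end{proof}

\section{Bounding the Height of a Cluster}\label{sec:lower}

\begin{prop}\label{prop:lower}
There is $c_*=c_*(d)>0$ such that $\lu\ge c_*\Lambda$.
\end{prop}

We need one geometric estimate.

\begin{lemma}\label{lem:lens}
Let $a,b>0$ and $r=\dist(x,y)$. The set of $z\in B_a(x)\cap B_b(y)$ with $h_z\le\min\{h_x,h_y\}$ has volume at most $C\e^{\rho(a+b-r)}$. It is empty unless $r<(a\vee b)+2$.
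\end{lemma}

\begin{proof}
If such a $z$ exists, then \eqref{eq:range} gives $|h_x-h_y|\le a\vee b$ and $\e^{g(x,y)}\le4\e^{a\vee b}$. So $\e^r\le6\e^{a\vee b}$ by \eqref{eq:dist}. For the volume, drop the height condition and apply an isometry taking $x,y$ to $(0,0),(0,r)$. Every $(u,h)$ in both balls has $h\ge r-b$ and $|u|\le\e^{(a+h)/2}$. The volume is therefore at most $\omega\int_{r-b}^\infty\e^{\rho(a-h)}\dd h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\lambda\le c_*\Lambda$ with $c_*<1$. Then $\lambda^{1+s/\rho}\widehat\varphi(s)\le c_*$ for some $s\in[0,\rho]$. If $s=0$ then $\lambda\le\lu$ by \eqref{eq:spectral}, so suppose $s>0$. Let $\kappa=\kappa(d)\in(0,1)$ be a small constant, fixed before $c_*$. Let $D$ be the largest integer with $\lambda\e^{\rho D}\le\kappa s$. Since $s^{-s/\rho}$ is bounded,
\begin{equation}\label{eq:small}
\lambda\e^{-sD}\widehat\varphi(s)\le\lambda^{1+s/\rho}\Big(\frac{\e^\rho}{\kappa s}\Big)^{s/\rho}\widehat\varphi(s)\le\frac{Cc_*}\kappa .
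\end{equation}
If $sD<1$ and $c_*$ is small, then $\lambda\widehat\varphi(0)<1$ and \eqref{eq:spectral} applies again. So suppose $sD\ge1$. We show that even $\varphi':=\varphi\vee I_D$ has no long-range order at intensity $\lambda$.

\paragraph{Step 1: a weighted norm.} For integers $j\ge D$ let $E_j=\lambda^{-1}\e^{-\rho j}I_j$. For non-negative kernels define
\begin{align*}
\nm f_*&:=\inf\Big\{\sum_{j\ge D}a_j\e^{s(j-D)}\colon a_j\ge0,\ f\le\sum_{j\ge D}a_jE_j\Big\},\\
(f\circ f')(x,y)&:=\Id\{\dist(x,y)\ge D\}\,\lambda\int_{h_z\le\min\{h_x,h_y\}}f(x,z)f'(z,y)\mu(\dd z).
\end{align*}
Lemma~\ref{lem:lens} gives $E_a\circ E_b\le C\sum_{j=D}^{(a\vee b)+2}E_j$. This has norm at most $Cs^{-1}\e^{s((a\vee b)-D)}$, which is at most $Cs^{-1}\e^{s(a-D)}\e^{s(b-D)}$. Hence there is $C_1=C_1(d)$ with
\begin{equation}\label{eq:algebra}
\nm{f\circ f'}_*\le C_1s^{-1}\nm f_*\nm{f'}_* .
\end{equation}
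We have $\varphi'\le I_D+\int_{R>D}I_{\lceil R\rceil}\pi(\dd R)$. Using \eqref{eq:Ibounds} with $sD\ge1$, and then \eqref{eq:small},
\[
\nm{\varphi'}_*\le\lambda\e^{\rho D}+C\lambda\e^{-sD}\int_{R>D}\e^{(\rho+s)R}\pi(\dd R)\le\kappa s+Cs\lambda\e^{-sD}\widehat\varphi(s)\le2\kappa s
\]
if $c_*$ is small.

\paragraph{Step 2: valleys.} A \emph{valley} is a path whose interior vertices are lower than both endpoints, and whose non-consecutive vertices are at distance at least $D$. Let $J_k(x,y)$ be the expected number of valleys from $x$ to $y$ with at most $k$ steps in the $\varphi'$-model. Then $J_1=\varphi'$. Splitting at the highest interior vertex gives $J_{k+1}\le\varphi'+J_k\circ J_k$. If $\kappa\le1/(8C_1)$, induction and \eqref{eq:algebra} yield $\nm{J_k}_*\le4\kappa s$ for all $k$.

By \eqref{eq:range}, $\lambda\int_{h_y>0}E_j(o,y)\e^{\rho h_y/2}\mu(\dd y)\le\omega\int_0^\infty\e^{-\rho t/2}\dd t=2\omega/\rho$ for every $j$. So for small $\kappa$ the increasing limit $J=\lim J_k$ satisfies
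\begin{equation}\label{eq:climb}
\lambda\int_{h_y>0}J(o,y)\e^{\rho h_y/2}\mu(\dd y)\le8\omega\kappa\le\tfrac12 .
\end{equation}

\paragraph{Step 3: climbing.} Suppose an added vertex at $o$ is connected to $\{h\ge H\}$, where $H>0$, and take a path to this set with the fewest steps. All pairs at distance less than $D$ are adjacent, so non-consecutive vertices of this path are at distance at least $D$. Cutting it at each new record height therefore gives a sequence of valleys, each ending higher than it starts. By Mecke's formula, affine invariance and \eqref{eq:climb}, the probability of this event is at most $\e^{-\rho H/2}\sum_{i\ge1}2^{-i}$.

For $H>2r$, a cluster thus meets both $B_r(o)$ and $B_r((0,H))$ with probability at most $\lambda\mu(B_r(o))\e^{-\rho(H-2r)/2}$. This tends to $0$ as $H\to\infty$, and Lemma~\ref{lem:LRO} gives $\lambda\le\lu$.
\end{proof}

\section{A Loop Criterion for Uniqueness}\label{sec:loops}

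After lifting, we replace $\varphi$ by a simpler kernel that is only affine invariant.

\begin{definition}
Let $m$ be a finite measure on $\R$ with bounded support, and let $T\ge1$. The \emph{box kernel} of $(m,T)$ and its \emph{mass} are
\[
\psi(x,y):=\frac1\omega\int\Id\{g(x,y)\le\ell,\ |h_x-h_y|\le\ell\vee T\}\,\e^{-\rho\ell}m(\dd\ell),\qquad\beta:=2\int(\ell\vee T)\,m(\dd\ell).
\]
\end{definition}

\begin{lemma}\label{lem:box}
Let $\delta,w>0$ satisfy $\e^{-\delta}+2\e^{-w}\le1$, and let $D\ge w$ satisfy $\lambda\e^{\rho D}\ge1$. Let $m_0$ be the image of $\lambda\omega\e^{\rho(R-\delta)}\pi(\dd R)$ under $R\mapsto R-D-\delta$. If $m\le m_0$ has bounded support in $[T+w-D,\infty)$, then the box kernel of $(m,T)$ satisfies
\begin{equation}\label{eq:box}
\psi(S_Dx,S_Dy)\le\lambda\e^{\rho D}\varphi(x,y).
\end{equation}
If also $\psi\le1$ and $(1,\psi)$ has long-range order, then so does $(\lambda,\varphi)$.
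\end{lemma}

\begin{proof}
Let $\ell=R-D-\delta$ be in the support of $m$. If the indicator in $\psi(S_Dx,S_Dy)$ is $1$, then $g(x,y)\le R-\delta$ and $|h_x-h_y|\le R-w$. So $2\cosh\dist(x,y)\le\e^R$, and $\dist(x,y)<R$. Integrating gives \eqref{eq:box}. The last claim follows from Lemma~\ref{lem:compare}(i) with $q=(\lambda\e^{\rho D})^{-1}$, and then Lemma~\ref{lem:compare}(ii).
\end{proof}

For the rest of this section, $\psi\le1$ is a box kernel and we work in the RCM $(1,\psi)$. Given $\eta\in(0,1]$, fix $K_0=K_0(\eta)\ge1\vee(2/\rho)$ with
\begin{equation}\label{eq:K0}
4(1+\omega^{-1})\sum_{r\ge2}r^{n+1}\e^{-\rho K_0r/2}\le\frac\eta2,
\end{equation}
and let $K$ be any number with
\begin{equation}\label{eq:K}
K\ge K_0(\eta)+\rho^{-1}\log_+\beta .
\end{equation}

\begin{definition}
A sequence $x_0,\dots,x_k$ is \emph{separated} if $g(x_i,x_j)\ge K(j-i)$ whenever $j-i\ge2$. It is \emph{admissible} if this holds except possibly for $(i,j)=(0,k)$.

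A \emph{profile} of length $k$ is a sequence $P=(\ell_i,t_i)_{i=1}^k$ with $|t_i|\le\ell_i\vee T$. Profiles carry the measure $\Wt=\prod_im(\dd\ell_i)\dd t_i$. The heights of a profile are $h_0=0$ and $h_i=t_1+\dots+t_i$. A profile is \emph{open} if
\[
G_{ij}:=\max_{i<e\le j}(\ell_e+h_{e-1}+h_e)-h_i-h_j\ge2K(j-i)\qquad\text{whenever }j-i\ge2 .
\]
\end{definition}

Given a profile $P$ and a point $x_0$, let $\mathbf P_P$ be the law of the sequence $x_1,\dots,x_k$ in which $h_{x_i}=h_{x_0}+h_i$, and the increments $u_{x_i}-u_{x_{i-1}}$ are independent and uniform on the centred balls of radius $\exp(\frac12(\ell_i+h_{x_{i-1}}+h_{x_i}))$. The definitions of $\psi$ and $\mu$ give, one step at a time,
\begin{equation}\label{eq:disintegrate}
\e^{\rho(h_{x_k}-h_{x_0})}\prod_{i=1}^k\psi(x_{i-1},x_i)\mu(\dd x_i)=\int\Wt(\dd P)\,\mathbf P_P(\dd x_1,\dots,\dd x_k).
\end{equation}

\begin{lemma}\label{lem:LLL}
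If $P$ is an open profile of length $k$, then $\mathbf P_P(x_0,\dots,x_k\text{ is separated})\ge\e^{-\eta k}$.
\end{lemma}

\begin{proof}
For $j-i\ge2$ let $F_{ij}=\{g(x_i,x_j)<K(j-i)\}$. This event depends only on the increments with index in $(i,j]$. Conditioning on all of them except one of largest radius gives
\[
\mathbf P_P(F_{ij})\le\e^{\rho(K(j-i)-G_{ij})}\le a_{ij}^2,\qquad a_{ij}:=\e^{-\rho K(j-i)/2}.
\]
By \eqref{eq:K0}, the sum of $a_{ij}$ over the intervals $(i,j]$ containing a given index is at most $\eta/2$. So the product of $1-a_{i'j'}$ over all intervals meeting $(i,j]$ is at least $\e^{-\eta(j-i)}\ge a_{ij}$. This is the hypothesis of the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}. Hence no $F_{ij}$ occurs with probability at least $\prod(1-a_{ij})\ge\e^{-\eta k}$.
\end{proof}

Let $\psi_j$ be the $j$-fold convolution of $\psi$. If $j$ independent vectors are uniform on centred balls, the largest of radius $a$, then their sum has density at most $(\omega a^n)^{-1}\Id\{|u|\le ja\}\le j^n/(\omega|u|^n)$. Under $\Wt$, the height $h_j$ has density at most $|m|\beta^{j-1}\le\beta^j$. Writing out $\psi_j$ as in \eqref{eq:disintegrate} therefore gives
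\begin{equation}\label{eq:psij}
\psi_j(x,y)\le\omega^{-1}j^n\beta^j\e^{-\rho g(x,y)}.
\end{equation}

\begin{lemma}\label{lem:janson}
Let $k\ge2$, and let $Z$ count the admissible self-avoiding $k$-step paths from $x$ to $y$ in $\xi^{x,y}$. Then
\[
\Pb(Z=0)\le\exp\Big(-\frac{\E Z}{2k\e^{\eta k}}\Big).
\]
\end{lemma}

\begin{proof}
Fix an admissible sequence $\gamma=(x_0,\dots,x_k)$ of distinct points from $x$ to $y$. Let $\xi^\gamma$ be the graph in which its points are added and its $k$ edges are declared present, all other edges being random as usual. Let $Y_\gamma$ be the number of admissible self-avoiding $k$-step paths from $x$ to $y$ in $\xi^\gamma$ that use an interior vertex of $\gamma$. We claim that
\begin{equation}\label{eq:overlap}
\E Y_\gamma\le N:=2k\e^{\eta k}.
\end{equation}

Cut such a path $\gamma'$ at its visits to $\gamma$. Consider a piece with $j$ steps from $x_i$ to $x_{i'}$. It is not the whole of $\gamma'$, so $\{i,i'\}\ne\{0,k\}$. Either the piece is an edge of $\gamma$, or $r:=j\vee|i-i'|\ge2$, in which case we call it a detour. For a detour, the admissibility of $\gamma$ (if $r=|i-i'|$) or of $\gamma'$ (if $r=j$) forces $g(x_i,x_{i'})\ge Kr$.

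By Mecke's formula, $\E Y_\gamma$ is at most a sum over lists of pieces of a product of weights. An edge of $\gamma$ has weight $1$, and a detour has weight $\psi_j(x_i,x_{i'})$. For given $i$ and $r$ there are at most $4r$ pairs $(j,i')$. So by \eqref{eq:psij}, \eqref{eq:K} and \eqref{eq:K0}, the detours starting from $x_i$ have total weight at most
\[
\sum_{r\ge2}4\omega^{-1}r^{n+1}\e^{-\rho K_0r}\le\eta/2 .
\]
As $\gamma'$ is self-avoiding, each run of consecutive edges of $\gamma$ follows one of two directions. The number of runs exceeds the number of detours by at most one. Summing over the positions of the detours, the lists with $p$ pieces have total weight at most $2(1+\eta)^p$. Summing over $p\le k$ proves \eqref{eq:overlap}.

We finish with Janson's argument \cite{Jan}. Let $\Psi(t)=\E\e^{-tZ}$. The number of paths counted in $\xi^\gamma$ is $Z+Y_\gamma$, and both terms are increasing functions of the graph. By the FKG and Jensen inequalities, $\E\e^{-t(Z+Y_\gamma)}\ge\Psi(t)\e^{-tN}$. Mecke's formula now gives
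\[
-\Psi'(t)=\E\big[Z\e^{-tZ}\big]\ge\E Z\cdot\Psi(t)\e^{-tN}.
\]
Divide by $\Psi(t)$ and integrate over $t\in(0,\infty)$.
\end{proof}

Suppose now that $m$ is supported in $(-\infty,\lb]$ and that $T\le\lb$. A \emph{loop} is an open profile with $|h_k|\le1$ and $\max_ih_i\le\lb/4$. Write $m_{\rm top}=m([\lb-1,\lb])$.

\begin{prop}[Loop criterion]\label{prop:loop}
Suppose that $\lb$ exceeds a large enough constant depending only on $d$. Suppose also that for some $k\ge2$ with $4Kk\le\lb$,
\begin{equation}\label{eq:loop}
m_{\rm top}^2\,\Wt(\text{loops of length }k)\ge\lb^{30d}\e^{2\eta k}.
\end{equation}
Then each $z$ is $(3\log\lb,\lb^2)$-good with probability at least $1-\e^{-c\lb^3}$. In particular, $(1,\psi)$ has long-range order.
\end{prop}

\begin{proof}
Let $r=3\log\lb$ and $b=2r+4$, and fix $x,y\in B_{r+2}(z)$. By affine invariance take $x=o$, so that $|h_y|\le b$ and $|u_y|\le\e^b$. The set
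\[
\Omega=\{(u,h)\colon1\le|u|\le5,\ |u-u_y|\ge1,\ 4b\le h+\lb\le4b+1\}
\]
has volume at least $c\e^{n(\lb-4b)}$. Consider sequences $x,x_0,\dots,x_k,y$ in which $x_0\in\Omega$, and $x_0,\dots,x_k$ is a separated sequence drawn from $\mathbf P_P$ for a loop $P$.

Every $x_i$ has height at most $-\frac34\lb+4b+1$. Hence $|u_{x_i}-u_{x_0}|\le k\e^{-\lb/4+4b+1}\le\frac12$, and so $u_{x_i}$ is at distance at least $\frac12$ from $u_x$ and from $u_y$. It follows that $g(x,x_i)$ and $g(x_i,y)$ are at least $\lb/2\ge K(k+2)$. The whole sequence is therefore admissible.

For the first and last steps,
\[
g(x,x_0)\le2\log5+\lb-4b,\qquad g(x_k,y)\le2\log(\e^b+6)+\lb-3b+1 .
\]
Both are at most $\lb-1$, and so are the two absolute height differences. Thus $\psi(x,x_0)$ and $\psi(x_k,y)$ are at least $\omega^{-1}m_{\rm top}\e^{-\rho\lb}$. By \eqref{eq:disintegrate}, Lemma~\ref{lem:LLL} and \eqref{eq:loop}, the expected number of admissible $(k+2)$-step paths from $x$ to $y$ is at least
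\[
c\,\e^{-4nb}\,m_{\rm top}^2\,\e^{-\eta k}\,\Wt(\text{loops of length }k)\ge c\,\lb^{30d-24n}\e^{\eta k}.
\]
By Lemma~\ref{lem:janson}, such a path exists in $\xi^{x,y}$ with probability at least $1-\e^{-\lb^3}$. Edges have length at most $\lb+2$, so the path lies in $B_{\lb^2}(z)$.

Mecke's formula now bounds the probability that $z$ is not good by $\e^{-\mu(B_r(z))}+\mu(B_{r+2}(z))^2\e^{-\lb^3}\le\e^{-c\lb^3}$. Lemma~\ref{lem:peierls} with $M=\lb^2$ gives long-range order.
\end{proof}

\section{Characterising the Spectral Regime}\label{sec:sharp}

The next proposition allows $m$ to be spread over arbitrarily many scales.

\begin{prop}\label{prop:bridge}
For each $\eps\in(0,1)$ there is $\ell_0=\ell_0(\eps,d)$ with the following property. If $m'$ is a measure on $[\ell_0,\infty)$ with $2\int\ell\,m'(\dd\ell)\ge1+4\eps$, then there is $m\le m'$ such that the box kernel of $(m,1)$ is at most $1$ and satisfies the hypotheses of Proposition~\ref{prop:loop}.
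\end{prop}

\begin{proof}
Throughout, $\ell_0$ is taken large in terms of $\eps$ and $d$. Reduce $m'$ so that it has bounded support and $2\int\ell\,\dd m'=1+3\eps$. Then delete each interval $(j-1,j]$, $j\in\mathbb N$, whose mass is less than $j^{-3}$, and call the result $m$. As $2\sum_{j\ge\ell_0}j^{-2}\le\eps$, we have $1+2\eps\le\beta\le4$. Let $\lb$ be the right endpoint of the last remaining interval, so that $\lb\ge\ell_0$ and $m_{\rm top}\ge\lb^{-3}$. Also $\psi\le|m|/\omega\le1$. Define $\eta$ by $\e^{4\eta}=1+2\eps$, and let $K=K_0(\eta)+\rho^{-1}\log4$.

Here $|t_e|\le\ell_e$, so $\ell_e+h_{e-1}+h_e\ge2(h_{e-1}\vee h_e)$. Consequently
\begin{equation}\label{eq:Gh}
G_{ij}\ge|h_i-h_j| .
\end{equation}

\paragraph{Step 1: descents.} Call a profile of length $N$ a \emph{descent} if $0\ge h_i\ge h_N$ and $|h_i-h_j|\ge2K|i-j|$ for all $i,j$. As with the self-avoiding bridges of \cite{HW}, a concatenation of descents is a descent.

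Under the probability measure $\beta^{-b}\Wt$ on profiles of length $b$, the $t_i$ are i.i.d.\ and symmetric, with density at most $|m|/\beta\le1/(2\ell_0)$. If $h_b<0$, then some cyclic shift of the increments has all partial sums at most $0$. So $\{h_i\le0\text{ for all }i\}$ has probability at least $1/(2b)$. By reversal, the same holds for $\{h_i\ge h_b\text{ for all }i\}$. Both events are decreasing in the $t_i$. By Harris' inequality and a union bound over pairs $i<j$, a profile of length $b$ is a descent with probability at least
\[
\frac1{4b^2}-\frac{2Kb^3}{\ell_0}.
\]
Fix $b$ with $8b^2\le\e^{\eta b}$. For large $\ell_0$ this probability is at least $\e^{-\eta b}$.

Let $N\in[\lb^{1/4},2\lb^{1/4}]$ be a multiple of $b$. By concatenation, the descents of length $N$ have measure at least $\beta^N\e^{-\eta N}\ge\e^{3\eta N}$. They all have $h_N\in[-N\lb,0]$. So for some $H$, the set $\mathcal D$ of descents with $h_N\in[-H-1,-H]$ has $\Wt(\mathcal D)\ge\lb^{-2}\e^{3\eta N}$.

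\paragraph{Step 2: closing up.} Form profiles of length $k=2N+2$ from the following four parts:
\begin{enumerate}[nosep]
\item an element of $\mathcal D$;
\item a step with $\ell\in[\lb-1,\lb]$ and $t\in[-\lb/4,0]$;
\item an element of $\mathcal D$, in reverse order and with the signs of its $t_i$ changed;
\item a step with $\ell\in[\lb-1,\lb]$ that ends at a height in $[-1,1]$.
\end{enumerate}
All heights are at most $1$, and $h_{k-1}\in[t-1,t+1]$, so the last step is always allowed.

We check openness. Pairs within the first part or within the third part are covered by \eqref{eq:Gh}. For pairs $(i,k)$ we have $G_{ik}\ge\lb-1+h_{k-1}-h_i\ge\lb/2\ge2Kk$. For pairs with $i\le N<j<k$ it suffices that $|h_i-h_j|\ge2Kk$. Given the first and third parts, these pairs exclude a set of $t$ of measure at most $4Kk^3\le\lb/8$.

The remaining profiles are loops, and so
\[
m_{\rm top}^2\,\Wt(\text{loops of length }k)\ge m_{\rm top}^4\Wt(\mathcal D)^2\ge\lb^{-16}\e^{6\eta N}.
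\]
Since $N\ge\lb^{1/4}$, this implies \eqref{eq:loop}.
\end{proof}

\begin{corollary}\label{cor:long}
For each $\eps\in(0,1)$ there is $R_0=R_0(\eps,d)$ such that $(\lambda,\varphi)$ has long-range order whenever, for some $D\ge0$ with $\lambda\e^{\rho D}\ge1$,
\[
2\omega\lambda\int_{R\ge D+R_0}(R-D)\e^{\rho R}\pi(\dd R)\ge1+5\eps .
\]
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:box} with $\delta$ small and with $D+w$ in place of $D$. Let $m'$ be the part of $m_0$ coming from $R\ge D+R_0$. For large $R_0$ it is supported in $[\ell_0,\infty)$, and
\[
2\int\ell\,\dd m'\ge\e^{-\rho\delta}\Big(1-\frac{w+\delta}{R_0}\Big)(1+5\eps)\ge1+4\eps .
\]
Now apply Propositions~\ref{prop:bridge} and \ref{prop:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We drop the index $L$, and put $D=\rho^{-1}\log_+\widehat\varphi(0)$. By \eqref{eq:spectral}, (a) implies (b).

\paragraph{(c) implies (a).} Let $\lambda=(1+6\eps)/\widehat\varphi(0)$, so that $\lambda\e^{\rho D}\ge1$. Fix $A\ge R_0+1$. If $R>A(D+1)$, then $R\ge D+R_0$ and $R-D\ge(1-1/A)R$. By \eqref{eq:Ibounds} and \eqref{eq:nusigma}, the left side in Corollary~\ref{cor:long} is at least
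\[
(1+6\eps)(1-1/A)\big(1-\sigma(A(D+1))\big).
\]
We have $\sigma(A(D+1))\le\sigma(2AD)+\sigma(2A)\to0$. Taking $A$ large and then $L$ large gives $\lu\le\lambda$. Together with \eqref{eq:spectral}, this proves (a).

\paragraph{(b) implies (c).} Suppose (c) fails. Pass to a subsequence along which $\sigma(AD)$ is bounded below for some $A$. In this part of the proof, constants may depend on $A$ and on that lower bound. Since $\sigma(R)\to0$ for fixed $R$, we have $D\to\infty$. By \eqref{eq:Ibounds},
\begin{equation}\label{eq:negligible}
\nu((0,D/2])\le\widehat I_{D/2}(0)/\widehat\varphi(0)\to0 .
\end{equation}
Put $a=D/20$. By \eqref{eq:nusigma} there is $R_1\in[D/2,2AD]$ with $\nu([R_1,R_1+a])\ge c$. So with $\Qb$-probability at least $c$, the first two steps both have $R\in[R_1,R_1+a]$, and both $-t_1$ and $t_2$ lie in $[R_1-2a,R_1-a]$. On this event $|h_{x_2}|\le a$, and $|u_{x_2}|\le2\e^{2a}$ by \eqref{eq:range}. Hence $2\cosh\dist(o,x_2)\le6\e^{5a}$, and $\dist(o,x_2)<D/2$ for large $L$.

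Let $\varphi'=\varphi\vee I_{D/2}$, and let $f$ be the convolution of $\varphi'$ with itself, multiplied by $1-I_{D/2}$. The last paragraph and \eqref{eq:negligible} give
\[
\widehat f(0)\le\widehat{\varphi'}(0)^2-c\,\widehat\varphi(0)^2\le(1-c/2)\widehat\varphi(0)^2
\]
for large $L$. On a path with the fewest steps in the $\varphi'$-model, vertices two steps apart are at distance at least $D/2$. Grouping the steps in pairs gives
\[
\lambda\widehat\tau(0)\le\big(1+\lambda\widehat{\varphi'}(0)\big)\sum_{k\ge0}\big(\lambda^2\widehat f(0)\big)^k .
\]
So $\ltwo\,\widehat\varphi(0)\ge(1-c/2)^{-1/2}$ along the subsequence, and (b) fails.
\end{proof}

\section{Estimating the Threshold in General}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound we use a large constant $A=A(d)$, and then a larger constant $C_*=C_*(A,d)$. Let $\lambda=C_*\Lambda$, and suppose for a contradiction that $(\lambda,\varphi)$ has no long-range order.

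Since $\sigma(1)\le\frac12$, for $0\le s\le\rho$ we have $\widehat{\varphi I_1}(s)\le\e^\rho\,\widehat{\varphi I_1}(0)\le\e^\rho\int_{R\ge1}\widehat I_R(s)\pi(\dd R)$. Thus $\widehat\varphi(s)\le C\int_{R\ge1}\widehat I_R(s)\pi(\dd R)$. The definition of $\Lambda$ and \eqref{eq:Ibounds} then give
\begin{equation}\label{eq:large}
\lambda^{1+s/\rho}\int_{R\ge1}\e^{(\rho+s)R}\min\{R,1/s\}\,\pi(\dd R)\ge cC_*\qquad\text{for all }s\in[0,\rho].
\end{equation}

\paragraph{Step 1: consequences of having no long-range order.} Let $D=\rho^{-1}\log_+(1/\lambda)$. Let $m_1$ be the image of $\lambda\omega\e^{\rho(R-1)}\Id\{R\ge1\}\pi(\dd R)$ under $R\mapsto R-D-1$. We make three observations.
\begin{itemize}[nosep]
\item For $R\ge1$ we have $\varphi\ge\pi([R,\infty))I_R$. Lemmas~\ref{lem:compare}(i) and \ref{lem:booleanupper} therefore give $\lambda\pi([R,\infty))\le C\e^{-\rho R}$. So every unit interval has $m_1$-measure at most $C$.
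\item Corollary~\ref{cor:long} with $\eps=\frac12$ gives $\int_{\ell\ge R_0}\ell\,\dd m_1\le C$.
\item For $j\ge1$ we have $m_1((-\infty,-j])\le\omega\e^{-\rho j}$. This follows from $|\pi|\le1$ if $\lambda\le1$, and the left side vanishes if $\lambda>1$.
\end{itemize}
Hence $\int(1+|\ell|)\dd m_1\le C_2$ for some $C_2=C_2(d)$.

Taking $s=0$ in \eqref{eq:large} gives $D|m_1|\ge cC_*-C_2$. Define
\[
a:=A/|m_1|\ge A/C_2,\qquad s:=1/(64a).
\]
For large $A$ we have $a\ge1$, $s\le\rho$, and $m_1([-a,a])\ge|m_1|-C_2/a\ge A/(2a)$. For large $C_*$ we have $D\ge7a$. In particular $\lambda\e^{\rho D}=1$.

\paragraph{Step 2: finding long edges.} Now \eqref{eq:large} gives $\int\e^{s\ell}\dd m_1\ge cC_*s$. The range $\ell\le1/s$ contributes at most $\e|m_1|=64\e As$. So $\int_{\ell>1/s}\e^{s\ell}\dd m_1\ge s$ for large $C_*$. Since $\sum_{i\ge0}\e^{-2^{i+1}}<1$, there is $X=2^i/s$, with $i\ge0$, such that
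\[
m_1((X,2X])\ge\theta:=s\e^{-4sX}.
\]
Split $(X,2X]$ into at most $2X$ intervals of length at most $1$. Let $\lb$ be the right endpoint of the last one with mass at least $\theta/(4X)$. Let $m$ be the restriction of $m_1$ to $[-a,\lb]$, and put $N=\lfloor2s\lb\rfloor\ge s\lb>1$. Then
\begin{equation}\label{eq:longedges}
m([\lb/2,\lb])\ge\tfrac12s\e^{-4N},\qquad m_{\rm top}\ge\frac{\e^{-4N}}{4\lb^2}.
\end{equation}

Let $T=4a\le\lb$. Lemma~\ref{lem:box} applies to $(m,T)$ with $\delta=1$ and $w=2$, and \eqref{eq:box} gives $\psi\le1$. Also $\beta\le8A+2C_2\le9A$. Take $\eta=1$ and $K=K_0(1)+\rho^{-1}\log(9A)$. Note that $K$ grows logarithmically in $A$, whereas $a\ge A/C_2$.

\paragraph{Step 3: building loops.} A \emph{tent} is a block of $2N+1$ steps of the following form. Its first $2N$ steps have $\ell\in[-a,a]$, and its last step has $\ell\in[\lb/2,\lb]$. For $0\le i\le2N$, the height after $i$ steps lies in $3a\min\{i,2N-i\}+[0,a]$. The final height lies in $[0,a]$. Thus the first $2N$ increments have sizes in $[2a,4a]$, and all heights lie in $[0,\lb/8]$.

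Concatenate the least number of tents that gives a length $k\ge\lb^{1/2}$, and require that $h_k\in[0,1]$. For large $A$ we have $k\le\lb^{1/2}+3N\le\lb(a^{-1/2}+a^{-1})\le\lb/(8K)$.

These profiles are loops. Indeed, let $j-i\ge2$. If $(i,j]$ contains the last step of a tent, then $G_{ij}\ge\lb/2-\lb/4\ge2Kk$. Otherwise $h_i,\dots,h_j$ is unimodal. Taking $e$ to be a step adjacent to its maximum gives $G_{ij}\ge2a(j-i-1)-a\ge2K(j-i)$.

We compute their measure using the heights as coordinates. By \eqref{eq:longedges}, each tent contributes a factor of at least
\[
(A/2)^{2N}\cdot\tfrac12as\e^{-4N}=\tfrac1{128}(A/2)^{2N}\e^{-4N}\ge\e^{10(2N+1)} .
\]
The condition on $h_k$ costs a factor $1/a\ge1/\lb$. Using \eqref{eq:longedges} again,
\[
m_{\rm top}^2\,\Wt(\text{loops of length }k)\ge\frac{\e^{6k}}{16\lb^5}.
\]
As $k\ge\lb^{1/2}$ and $\lb\ge A/C_2$, this implies \eqref{eq:loop} for large $A$. Proposition~\ref{prop:loop} and Lemma~\ref{lem:box} now give long-range order for $(\lambda,\varphi)$, a contradiction. By Lemma~\ref{lem:LRO}, $\lu\le C_*\Lambda$.
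\end{proof}

\section{Calculations for Specific Models}\label{sec:models}

\subsection{Heat Kernel RCM}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
The heat kernel is a decreasing function of distance, and $\mathsf K_L(0)\ge cL^{-3/2}\e^{-\rho^2L/2}$ for $L\ge1$ \cite{DM}. The height of hyperbolic Brownian motion is a Brownian motion with drift $-\rho$. Hence $\widehat\varphi_L(0)=\mathcal A_L\e^{-\rho^2L/2}\le CL^{3/2}$, and under $\Qb$ the first height increment is a centred Gaussian of variance $L$. It follows that
\[
\sigma_L(R)=\Qb(\dist(o,x_1)<R)\le\Qb(|h_{x_1}|<R)\le R/\sqrt L .
\]
Since $\log_+\widehat\varphi_L(0)=O(\log L)$, the hypothesis and condition (c) of Theorem~\ref{thm:sharp} both hold.
\end{proof}

\subsection{Boolean Disc RCM}

\begin{proof}[Proof of Theorem~\ref{thm:boolean}]
By Lemma~\ref{lem:booleanupper}, $\sinh^n(L/2)\lu(L)$ decreases to a finite limit. The limit is positive by Proposition~\ref{prop:lower}, because $\Lambda\ge\widehat I_L(\rho)^{-1/2}\ge c\e^{-\rho L}$. It remains to treat $\ltwo$. Recall that $\nm{\varPhi_L}_{2\to2}\sim2\omega L\e^{\rho L}$.

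\paragraph{Lower bound.} Let $L\ge2$. Say that a path has a \emph{dip} at $x_i$ if $x_i$ is lower than both its neighbours by at least $2$. In that case \eqref{eq:range} gives $|h_{x_{i-1}}-h_{x_{i+1}}|\le L-2$ and $\e^{g(x_{i-1},x_{i+1})}\le4\e^{L-2}$. So $2\cosh\dist(x_{i-1},x_{i+1})\le6\e^{L-2}<\e^L$, and the two neighbours are adjacent. Paths with the fewest steps therefore have no dips, and
\[
\lambda\widehat\tau(0)\le\sum_{k\ge1}\big(\lambda\nm{\varPhi_L}_{2\to2}\big)^k\,\Qb(x_0,\dots,x_k\text{ has no dip}).
\]
If $b$ consecutive steps have no dip, then either one of them has $|t|<2$, or all their upward steps come before all their downward steps. This has $\Qb$-probability at most $Cb/L+(b+1)2^{-b}$. Disjoint blocks of height increments are independent, so
\[
\ltwo\nm{\varPhi_L}_{2\to2}\ge\big(Cb/L+(b+1)2^{-b}\big)^{-1/b}.
\]
Let $L\to\infty$ and then $b\to\infty$. The right side tends to $2$.

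\paragraph{Upper bound.} Fix $\eps\in(0,1)$, take $L$ large, and let $\lambda=(1+\eps)^3\e^{-\rho L}/(\omega L)$. Use Lemma~\ref{lem:box} with $\e^{\rho\delta}=1+\eps$, $\lambda\e^{\rho D}=1$, $T=L-\delta-w$ and $m=m_0$. Then $m$ is an atom of mass $(1+\eps)^2/L$ at a point $\ell=O(\log L)$, and $\psi\le1$ and $\beta\le8$. Let $\e^{3\eta}=1+\eps$ and $K=K_0(\eta)+\rho^{-1}\log8$.

A profile with all $t_i\in[\sqrt L,T]$ has $G_{ij}\ge\ell+(j-i-1)\sqrt L$, so it is open. For every $k\ge2$, these profiles have measure at least $\e^{3\eta k}$. Let $f_k(y)$ be the expected number of separated $k$-step paths from $o$ to $y$ in $(1,\psi)$. Then $f_k\le1$ by \eqref{eq:psij} and \eqref{eq:K0}. By Lemma~\ref{lem:janson}, the two-point function of this model satisfies $\tau_\psi(o,y)\ge f_k(y)/(4k\e^{\eta k})$. So by \eqref{eq:disintegrate} and Lemma~\ref{lem:LLL},
\[
\int\tau_\psi(o,y)\e^{\rho h_y}\mu(\dd y)\ge\frac{\e^{3\eta k}\e^{-\eta k}}{4k\e^{\eta k}}\longrightarrow\infty\qquad\text{as }k\to\infty .
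\]
By \eqref{eq:box}, $\tau(x,y)\ge\tau_\psi(S_Dx,S_Dy)$. Hence $\widehat\tau(0)=\infty$, and $\ltwo\le\lambda$ by \eqref{eq:herz}.
\end{proof}

\subsection{Spread-Out Percolation on Lattices}

The horospherical subgroup acts uniquely ergodically on $\Gamma\backslash SO_0(d,1)$ \cite{Vee,EP}. So the averages of a continuous function on $\Gamma\backslash\Hd$ over large horospherical balls or cubes converge uniformly to its mean. Applying this to the periodisation of a narrow bump function gives the following count.

\begin{enumerate}[label=(E)]
\item\label{E} For each $\delta\in(0,1)$ there is $w$ such that, if $U\subset\R^n$ is a ball or cube of diameter at least $\e^{h+w}$, then the number of points of $\Gamma o$ in $U\times[h,h+\delta)$ is between $1-\delta$ and $1+\delta$ times $\mu(U\times[h,h+\delta))/V$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
If $p\nm{\mathsf A_L}_{2\to2}<1$, then counting paths shows that connection probabilities tend to $0$ with the distance. Thus $p_{\mathrm u}\ge1/\nm{\mathsf A_L}_{2\to2}$, as in \cite{BS}. It suffices to prove asymptotic upper bounds for $\nm{\mathsf A_L}_{2\to2}$ and for $p_{\mathrm u}$.

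\paragraph{Step 1: the norm.} By Schur's test, $\nm{\mathsf A_L}_{2\to2}\le\sup_x\sum_y\e^{\rho(h_y-h_x)}$, where $y$ ranges over the neighbours of $x$. Split the range $[-L,L]$ of $h_y-h_x$ into intervals of length $\delta$. By \eqref{eq:range} and \ref{E}, each interval below $L-2w$ contributes at most $(1+C\delta)\delta\omega\e^{\rho L}/V$. The number of other intervals is bounded in $L$. Each contributes $O(\e^{\rho L})$, as we see by enlarging the horizontal ball until \ref{E} applies. Since $\delta$ is arbitrary, $\nm{\mathsf A_L}_{2\to2}\le(1+o(1))2\omega L\e^{\rho L}/V$.

\paragraph{Step 2: embedding a Poisson process.} Let $p=(1+5\eps)V\e^{-\rho L}/(2\omega L)$, and fix $\delta$ small in terms of $\eps$. Put $D=\sqrt L$ and $q=(1-\delta)^{-2}V\e^{-\rho D}$. For large $L$ we have $p\le q<1$. By the site--bond comparison used in Lemma~\ref{lem:compare}, it is enough to bound from below the connection probabilities between sets in the model where vertices are kept with probability $q$ and edges with probability $p/q$.

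Partition each slab $\{j\delta\le h<(j+1)\delta\}$ into cells whose bases are cubes of side $\delta\e^{j\delta}$. All cells have the same volume $v$. By \ref{E}, for large $L$ each cell contains at least $N:=(1-\delta)v\e^{\rho D}/V$ points of $S_D(\Gamma o)$. Give these points exponential clocks of rate $1$, and keep those that ring by time $-\log(1-q)\ge q$. Until $\lfloor\delta N\rfloor$ clocks in a cell have rung, their total rate is at least $(1-\delta)N=v/q$. So the number kept dominates the minimum of $\lfloor\delta N\rfloor$ and a Poisson variable of mean $v$.

We may therefore couple the kept points with a Poisson process of intensity $\mu$ as follows. Call a cell \emph{crowded} if it has more than $\delta N$ Poisson points. In every other cell, the Poisson points are matched injectively to kept points of the same cell.

\paragraph{Step 3: embedding an RCM.} Suppose $g(x,y)\le\ell$ and $|h_x-h_y|\le\ell$. Moving $x$ and $y$ within their cells changes each height by at most $\delta$, and changes $u_x-u_y$ by at most $C\delta\e^{h_x\vee h_y}\le C\delta\e^{(\ell+h_x+h_y)/2}$. The moved points thus have $g\le\ell+C\delta$. So if $\ell=L-D-C'\delta$ with $C'=C'(d)$ large, their preimages under $S_D$ are at distance less than $L$ once $L$ is large.

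Let $m'$ be an atom of mass $\omega(p/q)\e^{\rho\ell}$ at this $\ell$. Then
\[
2\ell|m'|=(1+5\eps)(1-\delta)^2\e^{-C'\rho\delta}\,\ell/L\ge1+4\eps .
\]
Proposition~\ref{prop:bridge} supplies a box kernel $\psi\le(p/q)\Id\{g\le\ell,\ |h_x-h_y|\le\ell\}$, with $\lb=\lceil\ell\rceil$. Outside the crowded cells, the RCM $(1,\psi)$ can be embedded in our percolation through the matching.

Let $E_z$ be the event that $z$ is $(3\log\lb,\lb^2)$-good and that no crowded cell meets $B_{\lb^2}(z)$. By Proposition~\ref{prop:loop}, it fails with probability at most $\e^{-cL^3}+\e^{CL^2-\delta N}$, and $N$ grows faster than any power of $L$. So Lemma~\ref{lem:peierls} applies with $M=\lb^2+1$. Consequently, in $p$-percolation on $\mathcal G_L$, any two balls of a certain fixed radius are connected with probability at least $\frac12$. By Harris' inequality, the connection probabilities between vertices are bounded below. On a Cayley graph this implies that there is a unique infinite cluster \cite[Theorem~4.1]{LS}. Hence $p_{\mathrm u}\le p$.
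\end{proof}

\appendix
\section{Proofs of the Preliminaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:LRO}]
Suppose that the infinite cluster is unique. A large ball meets it with probability at least $\frac23$, so any two such balls are connected with probability at least $\frac13$.

Conversely, suppose $(\lambda,\varphi)$ has long-range order with radius $r$. Fix a torsion-free cocompact lattice $\Gamma$ \cite{Bor}, with a bounded fundamental domain $F$. We first select a cluster invariantly, using the Hilbert space argument of \cite{IKT}. The group $\Gamma$ acts unitarily on the space of functions $f(\xi,\mathcal C)$ of a graph and one of its clusters, with squared norm $\E\sum_{\mathcal C}f(\xi,\mathcal C)^2$. The function $f_0=\Id\{\mathcal C\cap B_r(o)\ne\emptyset\}$ belongs to this space, and $\inf_{\gamma\in\Gamma}\langle\gamma f_0,f_0\rangle>0$. So the element $f$ of least norm in the closed convex hull of $\Gamma f_0$ is invariant, non-negative and non-zero.

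The action of $\Gamma$ on $\xi$ is mixing, so $f(\xi,\cdot)\ne0$ almost surely. Being square summable, $f(\xi,\cdot)$ has finitely many maximisers. Choose one of them, $\mathcal C_*$, uniformly. The law of $(\xi,\mathcal C_*)$ is $\Gamma$-invariant. The cluster $\mathcal C_*$ is infinite, since an infinite countable group has no invariant probability measure.

We now sprinkle, in the spirit of \cite{HP}. Let $(\xi_t)_{t\ge\lambda}$ be the increasing family of RCMs obtained from $\xi$ by adding independent vertices and their edges. Fix $t$ and an integer $j$. Whenever a cluster of $\xi_t$ has a finite non-zero number of vertices within distance $j$ of $\mathcal C_*$, let each of its vertices divide a unit mass equally among them. By $\Gamma$-invariance, the expected mass entering $F$ equals the expected mass leaving $F$, which is finite. So almost surely no infinite cluster is of this type. Thus each infinite cluster of $\xi_t$ has, for some $j$, an unbounded set of vertices within distance $j$ of $\mathcal C_*$.

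Since $\varphi$ is bounded below near $0$, the vertices added between times $t$ and $t'>t$ have infinitely many independent chances to join such a cluster to $\mathcal C_*$, each with probability bounded below. So they do this almost surely. Let $a(t)$ be the expected number of vertices of $\xi_t$ in $F$ that are connected to $\mathcal C_*$, and let $b(t)$ be the expected number that lie in infinite clusters. We have shown that $a(t)\le b(t)\le a(t')$ for $t<t'$. At each continuity point of the increasing function $a$ we get $a(t)=b(t)$, and then the infinite cluster of $\xi_t$ is unique. Such points accumulate at $\lambda$, so $\lu\le\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:peierls}]
Take a totally geodesic plane through $x$ and $y$, and tile it by equilateral triangles with seven at each corner. These have diameter less than $2$. Call a corner $z$ \emph{closed} if $E_z$ fails, and write $q=\e^{-C_0M}$.

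Suppose a closed path runs from $z$ to distance at least $r$. Put $v_0=z$, and let $v_{i+1}$ be the corner that follows the last visit of the path to within distance $2M$ of $v_i$. This gives at least $\lfloor r/(2M+2)\rfloor$ further closed corners. Their mutual distances exceed $2M$, and consecutive distances are at most $2M+2$. Events in disjoint balls are independent. So for large $C_0$, the probability of such a path is at most
\begin{equation}\label{eq:closedpath}
q\,(q\e^{CM})^{\lfloor r/(2M+2)\rfloor}\le q\,2^{-\lfloor r/(2M+2)\rfloor}.
\end{equation}
In particular, all connected sets of closed corners are finite.

Let $a,b$ be corners nearest to $x,y$. If every path from $a$ to $b$ has a closed corner, then a single connected set of closed corners meets all of these paths, because the graph is a planar triangulation (see \cite{Tim}). This set is finite, so it cuts one of $a,b$ off from infinity, say $a$. It then comes within distance $2$ of each of two fixed opposite geodesic rays from $a$. Thus some closed corner $z$ within distance $2$ of the first ray starts a closed path reaching distance $\dist(a,z)-6$. Summing \eqref{eq:closedpath} over $z$ bounds the probability by $CMq$, which is at most $\frac14$ for large $C_0$. The same bound holds for $b$.
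\end{proof}

\end{document}
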